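\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\vol}{vol}

\title{\bf A short proof of the Wasserstein asymptotics for diffusions
on four dimensional closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trevisan, Wang and Zhu determined the leading term, with a quantitative
remainder, of the expected quadratic transport cost between the empirical
measure of a diffusion on a closed four-dimensional manifold and its invariant
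measure. We give a short proof of their theorem, with the same hypotheses and
the same remainder. The lower bound on the cost comes from Taylor's formula,
and the stochastic analysis reduces to two applications of It\^o's formula.
\end{abstract}

\section{Introduction and main result}

Let $M$ be a closed connected Riemannian manifold of dimension $d$, with
distance $\rho$ and diameter $D$. Fix $V\in C^2(M)$, normalized so that
$\mu:=\e^V\vol$ has unit mass, and a $C^1$ vector field $Z$ satisfying
\begin{equation}\label{div}
\mu(Zg):=\int_M Zg\,\d\mu=0,\qquad g\in C^1(M).
\end{equation}
Set $\hat L:=\Delta+\nabla V\cdot\nabla$ and $L:=\hat L+Z$. The diffusion
$(X_t)_{t\ge0}$ with generator $L$ leaves $\mu$ invariant, and we compare $\mu$
with the empirical measure
$$\mu_T:=\frac1T\int_0^T\delta_{X_t}\,\d t .$$
The comparison is made in the Wasserstein distance $\W_2$, whose square is the
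minimum of $\int\rho^2\,\d\pi$ over the couplings $\pi$ of the two measures. We
write $\E^x$ for the expectation when $X_0=x$, and $\P,\E$ when $X_0$ has law
$\mu$.

By \cite{WZ,W,WWZ}, the order of $\E^x[\W_2^2(\mu_T,\mu)]$ is $T^{-1}$ for
$d\le3$, $T^{-1}\log T$ for $d=4$, and $T^{-2/(d-2)}$ for $d\ge5$. In the
critical dimension, the exact constant was found by Trevisan, Wang and Zhu.

\begin{theorem}[{\cite[Theorem 1.1]{TWZ}}]\label{T1}
If $d=4$, there is a constant $C=C(M,L)$ such that, for all large $T$,
$$\sup_{x\in M}\bigg|\frac{T}{\log T}\,\E^x\big[\W_2^2(\mu_T,\mu)\big]
-\frac{\vol(M)}{8\pi^2}\bigg|\le C\sqrt{\frac{\log\log T}{\log T}}.$$
\end{theorem}

The purpose of this note is to give a simpler proof. The only earlier proof
known to us is that of \cite{TWZ}, which adapts the work of Ambrosio and Glaudo
\cite{AG} on independent samples on surfaces; see \cite{GHO,Xu} for finer
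results in that setting. We retain two of its ideas. The first, from \cite{AST}
and brought to diffusions in \cite{WZ}, is to smooth $\mu_T$ by the heat flow
and to compare $\W_2$ with an $H^{-1}$ norm when the smoothed density is nearly
constant. The second, from \cite{AG} and \cite[Section 3]{TWZ}, is to use two
smoothing times in the upper bound. The simplifications are as follows.

\begin{itemize}
\item In \cite{TWZ} an optimal map is constructed from a $c$-concavity theorem
on manifolds, and is then compared with a flow by a stability estimate. We need
neither step: integrating Taylor's formula against an arbitrary coupling gives
the sharp lower bound, directly for the unsmoothed measure
(Proposition \ref{P1}).

\item In \cite{TWZ} the Hessian of a random potential is controlled by a
Bernstein inequality derived from large deviation theory, together with Riesz
transforms, Gaussian bounds on three derivatives of the heat kernel, and a net.
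We only need concentration of the smoothed density. As it is an average of a
\emph{nonnegative} function, one exponential martingale and Jensen's inequality
suffice (Proposition \ref{P3}).

\item In \cite{TWZ} the field $Z$ is treated by iterated Duhamel formulas and
gradient estimates, and the initial point by a reflection coupling. Here they
cost one integration by parts (Proposition \ref{P2}) and a shift in time.
\end{itemize}

No result of the papers cited so far is used. Section \ref{S2} recalls four
classical facts on heat semigroups and proves a deterministic comparison
between $\W_2$ and the $H^{-1}$ norm. Section \ref{S3} contains the two
probabilistic estimates, and Section \ref{S4} concludes.

From now on $d=4$. The positive constants $C,c$ may change from line to line.
They depend only on $(M,L)$, as do the constants implicit in $\les$ and
$O(\cdot)$. The norm of $L^p(\mu)$ is denoted by $\|\cdot\|_p$, and
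$K:=\vol(M)/(8\pi^2)$.

\section{Comparison of $\W_2$ with the $H^{-1}$ norm}\label{S2}

Let $P_t$ and $\hat P_t$ be the semigroups generated by $L$ and $\hat L$, and
let $\hat p_t>0$ be the symmetric kernel of $\hat P_t$ with respect to $\mu$.
Let $0<\lambda_1\le\lambda_2\le\cdots$ be the nonzero eigenvalues of $-\hat L$,
with eigenfunctions $\phi_i$ orthonormal in $L^2(\mu)$. For $g$ of mean zero,
put
$$\|g\|_{-1}^2:=\|\nabla(-\hat L)^{-1}g\|_2^2
=\sum_{i\ge1}\frac{\mu(g\phi_i)^2}{\lambda_i}.$$
Given a probability measure $\nu$ on $M$ and $t>0$, define
\begin{equation}\label{defH}
u_t:=\int_M\hat p_t(x,\cdot)\,\nu(\d x),\qquad
H_t:=\|u_t-1\|_{-1}
=\bigg(\sum_{i\ge1}\frac{\e^{-2\lambda_it}}{\lambda_i}\,\nu(\phi_i)^2\bigg)^{1/2}.
\end{equation}

\begin{proposition}\label{P1}
Let $\nu$ be any probability measure on $M$, and let $0<\delta\le\eps\le1/2$.
If $\eta:=\|u_\eps-1\|_\infty\le1/2$, then
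$$\big(1-C\eta\log\eps^{-1}\big)H_\eps\ \le\ \W_2(\nu,\mu)\ \le\
(1+\eta)H_\eps+3\sqrt{H_\delta^2-H_\eps^2}+C\sqrt\delta .$$
\end{proposition}

\subsection{Classical estimates}

For bounded measurable $g$, $x\in M$ and $t>0$, we have
\begin{align}
\|P_tg-\mu(g)\|_\infty+\|\hat P_tg-\mu(g)\|_\infty
&\les t^{-2}\e^{-ct}\|g\|_1,\label{nash}\\
\|\nabla^2\hat P_tg\|_\infty&\les t^{-1}\e^{-ct}\|g\|_\infty,\label{hess}\\
\hat P_t\big(\rho(x,\cdot)^2\big)(x)&\les t,\label{disp}\\
\Theta(t):=\sum_{i\ge1}\e^{-\lambda_it}
&=\frac{K}{2t^2}+O(t^{-1})\quad\text{if } t\le1.\label{trace}
\end{align}
We recall why these hold under our regularity assumptions.

The bound \eqref{nash} is Nash's \cite{Nash}. If $\mu(g)=0$, then by
\eqref{div} the function $m(t):=\|P_tg\|_2^2$ satisfies
$m'=-2\|\nabla P_tg\|_2^2$. The H\"older and Sobolev--Poincar\'e inequalities
give $m^{3/2}\le\|P_tg\|_4^2\|g\|_1\les-m'\|g\|_1$, whence
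$\|P_t-\mu\|_{1\to2}\les t^{-1}$. The same applies to the adjoint semigroup,
generated by $\hat L-Z$, so $\|P_t-\mu\|_{2\to\infty}\les t^{-1}$. Composing
these bounds with $\|P_t-\mu\|_{2\to2}\le\e^{-\lambda_1t}$ gives the estimate
for $P_t$, and $\hat P_t$ is the case $Z=0$.

For \eqref{hess} we use the interior Schauder estimate \cite[Chapter 8]{Kr}: a
solution of a uniformly parabolic equation
$\partial_sv=a^{ij}\partial_{ij}v+b^i\partial_iv$ on $(0,1]\times\{|z|<1\}$,
with coefficients bounded in $C^1$, satisfies $|D_z^2v(1,0)|\le C\sup|v|$.
Applied to $v(s,z):=\hat P_{ts}g(\exp_x(\sqrt t\,z))$, it gives \eqref{hess}
for $t\le t_0(M)$. For $t>t_0$, apply this bound at time $t_0/2$ to
$\hat P_{t-t_0/2}g-\mu(g)$ and use \eqref{nash}.

For \eqref{disp}, take a smooth embedding $\iota:M\to\R^N$. The function
$G:=|\iota-\iota(x)|^2$ satisfies $\rho(x,\cdot)^2\les G$, $G(x)=0$ and
$\hat LG\les1$, so $\hat P_tG(x)\les t$.

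Finally, $\e^{V/2}\hat L\,\e^{-V/2}=\Delta-\frac12\Delta V-\frac14|\nabla V|^2$
is a bounded perturbation of $\Delta$. By the min-max principle, the ordered
eigenvalues of $-\hat L$ and $-\Delta$ differ by $O(1)$. Hence \eqref{trace}
follows from the Minakshisundaram--Pleijel formula
$\operatorname{tr}\e^{t\Delta}=(4\pi t)^{-2}(\vol(M)+O(t))$, see
\cite[Chapter VI]{Ch}.

We also use that, by Schauder theory, $\phi_i$, $\hat p_t(\cdot,y)$ and $u_t$
are $C^2$, and that for $g\in C^1(M)$ of mean zero,
$h=(-L)^{-1}g:=\int_0^\infty P_tg\,\d t$ is a $C^2$ solution of $-Lh=g$ with
mean zero. The same holds for $\hat L$.

\subsection{Proof of Proposition \ref{P1}}

\begin{proof}[Proof of the lower bound]
Consider the test function
$$f:=\hat P_\eps(-\hat L)^{-1}(u_\eps-1)
=\int_\eps^\infty\hat P_t(u_\eps-1)\,\d t .$$
The symmetry of $\hat p_\eps$ and \eqref{defH} give
$$\mu(f)=0,\qquad
\nu(f)=\mu\big(u_\eps(-\hat L)^{-1}(u_\eps-1)\big)=H_\eps^2,\qquad
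\|\nabla f\|_2=H_{2\eps}\le H_\eps,$$
while \eqref{hess} gives
$$\kappa:=\|\nabla^2f\|_\infty\les\eta\int_\eps^\infty t^{-1}\e^{-ct}\,\d t
\les\eta\log\eps^{-1}.$$
By Taylor's formula along a minimizing geodesic, for all $x,y\in M$,
$$f(y)-f(x)\le|\nabla f(x)|\,\rho(x,y)+\frac\kappa2\rho(x,y)^2
\le\frac12|\nabla f(x)|^2+\frac{1+\kappa}2\rho(x,y)^2 .$$
Integrating against any coupling of $\mu(\d x)$ and $\nu(\d y)$, we obtain
\begin{equation}\label{dual}
(1+\kappa)\,\W_2^2(\nu,\mu)\ge2\nu(f)-\|\nabla f\|_2^2\ge H_\eps^2 .
\end{equation}
It remains to note that $(1+\kappa)^{-1/2}\ge1-\kappa$.
\end{proof}

This is an elementary form of the duality argument of \cite{AST}, with Taylor's
formula in place of a Hamilton--Jacobi equation. The middle term of
\eqref{dual}, with $\nu$ unsmoothed, also appears in the finer expansion of
\cite[Section 3]{Xu}.

\begin{proof}[Proof of the upper bound]
We start from a known consequence of Moser's construction \cite{Mo}, cf.\
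\cite{Pe,Le,AST}. If $v_0\ge a>0$ and $v_1\ge b>0$ are $C^1$ probability
densities with respect to $\mu$, then
\begin{equation}\label{moser}
\W_2(v_0\mu,v_1\mu)\le\frac{2}{\sqrt a+\sqrt b}\,\|v_1-v_0\|_{-1}.
\end{equation}
Indeed, let $v_s:=(1-s)v_0+sv_1$ and
$Y_s:=v_s^{-1}\nabla(-\hat L)^{-1}(v_1-v_0)$. Since
$\partial_sv_s+\operatorname{div}_\mu(v_sY_s)=0$, the flow of the $C^1$ field
$Y_s$ carries $v_0\mu$ to $v_s\mu$. Bounding each displacement by the length of
its trajectory and using Minkowski's inequality, we get
$$\W_2(v_0\mu,v_1\mu)\le\int_0^1\|Y_s\|_{L^2(v_s\mu)}\,\d s
\le\|v_1-v_0\|_{-1}\int_0^1\frac{\d s}{\sqrt{(1-s)a+sb}},$$
which is \eqref{moser}.

Since $u_\eps\ge1-\eta\ge1/2$, the estimates \eqref{moser} and \eqref{disp}
yield
$$\W_2(\mu,u_\eps\mu)\le(1+\eta)H_\eps,\quad
\W_2(u_\eps\mu,u_\delta\mu)\le3\|u_\delta-u_\eps\|_{-1},\quad
\W_2(u_\delta\mu,\nu)\les\sqrt\delta,$$
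the last one through the coupling $\nu(\d x)\hat p_\delta(x,y)\mu(\d y)$.
Moreover $\|u_\delta-u_\eps\|_{-1}^2\le H_\delta^2-H_\eps^2$, because
$(\e^{-\lambda_i\delta}-\e^{-\lambda_i\eps})^2
\le\e^{-2\lambda_i\delta}-\e^{-2\lambda_i\eps}$. The triangle inequality
concludes the proof.
\end{proof}

\section{Estimates for the smoothed empirical measures}\label{S3}

In the rest of the paper, $u_t$ and $H_t$ are defined by \eqref{defH} with
$\nu=\mu_T$. In both estimates below we solve a Poisson equation for $L$ and
apply It\^o's formula.

\subsection{Estimate of $\E[H_t^2]$}

\begin{proposition}\label{P2}
Uniformly in $T\ge1$ and $t\in(0,1/2]$,
$$T\,\E[H_t^2]=K\log t^{-1}+O(1).$$
\end{proposition}

\begin{proof}
We use the usual martingale decomposition of an additive functional, as in
\cite{Bh}. Fix $i\ge1$ and let $r:=(-L)^{-1}(Z\phi_i)$. By \eqref{div},
$$\|\nabla r\|_2^2=-\mu(rLr)=\mu(rZ\phi_i)=-\mu(\phi_iZr)
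\le\|Z\|_\infty\|\nabla r\|_2 ,$$
so that $\|r\|_2\les\|\nabla r\|_2\le\|Z\|_\infty$. Thus $h:=\phi_i+r$
satisfies, uniformly in $i$,
$$-Lh=\lambda_i\phi_i,\qquad\|h\|_2\les1,\qquad
\|\nabla h\|_2=\sqrt{\lambda_i}+O(1).$$
By It\^o's formula and stationarity,
$$\lambda_iT\mu_T(\phi_i)=N_T+h(X_0)-h(X_T),$$
where $N$ is a martingale with $\E[N_T^2]=2T\|\nabla h\|_2^2$. Taking norms in
$L^2(\P)$ gives
$\lambda_i\big(T\,\E[\mu_T(\phi_i)^2]\big)^{1/2}=\sqrt{2\lambda_i}+O(1)$, and
therefore
$$T\,\E[\mu_T(\phi_i)^2]=2\lambda_i^{-1}+O(\lambda_i^{-3/2}).$$
Inserting this in \eqref{defH}, we find
\begin{align*}
T\,\E[H_t^2]
&=2\sum_{i\ge1}\frac{\e^{-2\lambda_it}}{\lambda_i^2}
+O\Big(\sum_{i\ge1}\lambda_i^{-5/2}\Big)\\
&=2\int_{2t}^\infty(s-2t)\Theta(s)\,\d s
+O\Big(\int_0^\infty s^{3/2}\Theta(s)\,\d s\Big).
\end{align*}
By \eqref{trace} and the exponential decay of $\Theta$ on $[1,\infty)$, the
first term equals $K\log t^{-1}+O(1)$ and the last integral is finite.
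\end{proof}

\subsection{Estimate of $\|u_\eps-1\|_\infty$}

\begin{proposition}\label{P3}
There is a constant $C_1=C_1(M,L)$ such that, if $C_1/T\le\eps\le1$, then
$$\E\Big[\exp\big(\sqrt{T\eps}\,\|u_\eps-1\|_\infty\big)\Big]\les\eps^{-2}.$$
\end{proposition}

\begin{proof}
Fix $y\in M$ and set
$$g:=\hat p_{\eps/2}(\cdot,y),\qquad h:=(-L)^{-1}(g-1),\qquad
\xi:=\mu_T(g)-1=u_{\eps/2}(y)-1 .$$
We have $g\ge0$, $\mu(g)=1$ and, by \eqref{nash}, $\|g\|_\infty\les\eps^{-2}$.
Using \eqref{nash} again, we get for some $C_0=C_0(M,L)$
$$\|h\|_\infty\le\int_0^\infty\|P_tg-1\|_\infty\,\d t
\le C\int_0^\infty\min\{\eps^{-2},t^{-2}\}\,\d t\le\frac{C_0}{\eps}=:B .$$
Let $a:=\pm2\sqrt{\eps/T}$ and $w:=1+ah$. With $C_1:=64C_0^2$ we have
$|a|B\le1/4$, so $3/4\le w\le5/4$. By It\^o's formula,
$w(X_t)\exp\big(-\int_0^t\frac{Lw}{w}(X_s)\,\d s\big)$ is a martingale, the one
used by Donsker and Varadhan \cite{DV}. Consequently,
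\begin{equation}\label{mart}
\E\Big[\exp\Big(T\mu_T\Big(\frac{-Lw}{w}\Big)\Big)\Big]
\le\frac{\max w}{\min w}\le2 .
\end{equation}
The positivity of $g$ enters through the inequality $|g-1|\le g+1$, which makes
the error term below affine in $g$:
$$\frac{-Lw}{w}=\frac{a(g-1)}{1+ah}=a(g-1)-\frac{a^2h\,(g-1)}{w}
\ge a(g-1)-2a^2B\,(g+1).$$
Since $\mu_T(g+1)\le|\xi|+2$, $2a^2B\le|a|/2$ and $4Ta^2B=16C_0$, it follows
that
$$T\mu_T\Big(\frac{-Lw}{w}\Big)\ge Ta\xi-\frac12T|a||\xi|-16C_0 .$$
For one of the two signs of $a$, the right hand side equals
$\sqrt{T\eps}\,|\xi|-16C_0$. Adding \eqref{mart} over both signs, we conclude
that
\begin{equation}\label{point}
\E[\Psi(y)]\le4\e^{16C_0}\quad\text{for all }y\in M,\qquad\text{where }
\Psi:=\exp\big(\sqrt{T\eps}\,|u_{\eps/2}-1|\big).
\end{equation}
Finally, $u_\eps-1=\hat P_{\eps/2}(u_{\eps/2}-1)$, so Jensen's inequality and
\eqref{nash} give
$$\exp\big(\sqrt{T\eps}\,\|u_\eps-1\|_\infty\big)
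\le\|\hat P_{\eps/2}\Psi\|_\infty\les\eps^{-2}\mu(\Psi).$$
Take expectations and apply \eqref{point}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Let $T$ be large, and choose
$$\delta:=\frac1T,\qquad\eps:=\frac{(\log T)^6}{T},\qquad
A:=\Big\{\|u_\eps-1\|_\infty\le\frac5{(\log T)^2}\Big\}.$$
Proposition \ref{P2} gives
\begin{equation}\label{energy}
T\,\E[H_\eps^2]=K\log T+O(\log\log T),\qquad
T\,\E[H_\delta^2-H_\eps^2]\les\log\log T .
\end{equation}
Proposition \ref{P3} and Markov's inequality give
$\P(A^{\mathsf c})\les\eps^{-2}\e^{-5\log T}\le T^{-3}$. On $A$ we apply
Proposition \ref{P1}, in which $\eta\log\eps^{-1}\le5/\log T$. On
$A^{\mathsf c}$ we use the deterministic bounds $\W_2\le D$ and
$H_\eps^2\les\mu(u_\eps^2)\le\|u_\eps\|_\infty\les T^2$. Together with
\eqref{energy}, this yields
$$\E\big[|\W_2(\mu_T,\mu)-H_\eps|^2\big]
\les\frac{\E[H_\eps^2]}{(\log T)^2}+\E[H_\delta^2-H_\eps^2]+\delta
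+T^2\,\P(A^{\mathsf c})\les\frac{\log\log T}{T}.$$
Put $F(x):=T\,\E^x[\W_2^2(\mu_T,\mu)]$, so that
$\mu(F)=T\,\E[\W_2^2(\mu_T,\mu)]$. By the triangle inequality in $L^2(\P)$ and
\eqref{energy},
\begin{equation}\label{stat}
\sqrt{\mu(F)}=\sqrt{K\log T}+O\big(\sqrt{\log\log T}\big).
\end{equation}

To pass to a fixed initial point, we use the standard device of shifting time.
Let $s:=c^{-1}\log\log T\in[1,T]$, with $c$ as in \eqref{nash}, and let
$\mu_T':=\frac1T\int_s^{s+T}\delta_{X_t}\,\d t$. The measures $\mu_T$ and
$\mu_T'$ have a common part of mass $1-s/T$, so $T\,\W_2^2(\mu_T,\mu_T')\le
D^2s$. By the Markov property, $T\,\E^x[\W_2^2(\mu_T',\mu)]=P_sF(x)$. The
triangle inequalities for $\W_2$ and in $L^2(\P^x)$ therefore give
$$\big|\sqrt{F(x)}-\sqrt{P_sF(x)}\big|\le D\sqrt s\les\sqrt{\log\log T}.$$
On the other hand, by \eqref{nash} and \eqref{stat},
$$\|P_sF-\mu(F)\|_\infty\les\e^{-cs}\mu(F)=\frac{\mu(F)}{\log T}\les1 .$$
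Hence, uniformly in $x\in M$,
$$\sqrt{F(x)}=\sqrt{K\log T}+O\big(\sqrt{\log\log T}\big).$$
Squaring and dividing by $\log T$ proves the theorem. \qed

\end{document}
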